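\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\WO}{\mathring{W}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Fully nonlinear equations with VMO coefficients]
{Fully nonlinear equations with VMO coefficients via the Aleksandrov estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dong, Krylov, and Li on the solvability in $W^{1,2}_p$, $p>d+1$, of fully nonlinear parabolic equations with VMO ``coefficients'' in bounded cylinders, and of its elliptic version. It rests on the Aleksandrov maximum principle and the solvability of the heat equation. The theorems of Evans--Krylov, Krylov--Safonov, Lin, and Fefferman--Stein are not used.
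\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this note is the equation
\begin{equation}\label{eq}
\partial_t u+F(D^2u,t,x)+G(D^2u,Du,u,t,x)=0
\end{equation}
in a cylinder $\cD_T=(0,T)\times\cD$, where $\cD\subset\bR^d$. We write $z=(t,x)$, $x=(x^1,x')$, and $H=F+G$, and abbreviate $H(D^2u,Du,u,z)$ to $H[u]$; the same notation applies to other operators. Repeated indices are summed. Let $\cS$ be the space of symmetric $d\times d$ matrices with the Euclidean norm. Fix $\delta\in(0,1)$ and $K>0$, and call a function $E$ on $\cS$ \emph{elliptic} if
\[
\delta|\xi|^2\le E(A+\xi\xi^*)-E(A)\le\delta^{-1}|\xi|^2,
\qquad A\in\cS,\ \xi\in\bR^d .
\]
The functions $F$ and $G$ are measurable in $z\in\bR^{d+1}$ and satisfy the following conditions.

\smallskip
$({\rm H}_1)$ $F(A,z)$ is elliptic, convex, and positively homogeneous of degree one in $A$.

$({\rm H}_2)$ $G(A,\xi,s,z)$ is nonincreasing in $s$, and
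\begin{gather*}
|G(A,\xi,s,z)-G(A,\tilde\xi,\tilde s,z)|\le K(|\xi-\tilde\xi|+|s-\tilde s|),\\
|G(A,\xi,s,z)|\le\chi(|A|)|A|+K(|\xi|+|s|)+\bar G(z),
\end{gather*}
where $\chi$ is a bounded function on $[0,\infty)$ that decreases to zero.

$({\rm H}_3)$ $H(A,\xi,s,z)$ is elliptic in $A$.
\smallskip

Put $Q_r(t,x)=(t,t+r^2)\times B_r(x)$. The parabolic boundary of $Q=(S,T)\times\Omega$ is $\partial'Q=(\{T\}\times\Omega)\cup([S,T]\times\partial\Omega)$. The space $W^{1,2}_p(Q)$ consists of all $u$ with $u,Du,D^2u,\partial_tu\in L_p(Q)$, and $\WO^{1,2}_p(Q)$ consists of those that vanish on $\partial'Q$. The VMO condition involves a parameter $\theta\in(0,1]$.

\begin{assumption}\label{vmo}
There is $R_0\in(0,1]$ with the following property. To each $r\in(0,R_0]$ and $z_0\in\bR\times\cD$ there corresponds a function $\bar F(A)$, satisfying $({\rm H}_1)$, such that
\[
\int_{Q_r(z_0)}|F(A,z)-\bar F(A)|\,dz\le\theta r^{d+2}\quad\text{whenever }|A|=1.
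\]
\end{assumption}

\begin{theorem}\label{main}
Let $p>d+1$, $T\in(0,\infty)$, let $\cD$ be a bounded $C^{1,1}$ domain, and let $\bar G\in L_p(\cD_T)$. There is $\theta=\theta(d,p,\delta)\in(0,1]$ such that, under Assumption \ref{vmo}, for each $g\in W^{1,2}_p(\cD_T)$ equation \eqref{eq} has exactly one solution $u\in g+\WO^{1,2}_p(\cD_T)$. It satisfies
\begin{equation}\label{est}
\|u\|_{W^{1,2}_p(\cD_T)}\le N\|\bar G\|_{L_p(\cD_T)}+N\|g\|_{W^{1,2}_p(\cD_T)}+N_0 .
\end{equation}
The constant $N$ is determined by $d,p,\delta,K,R_0,\diam\cD$, and the $C^{1,1}$ norm of $\partial\cD$. The constant $N_0$ depends in addition on $T$ and $\chi$, and is zero if $\chi\equiv0$.
\end{theorem}

In the elliptic case $F$, $G$, and $\bar G$ do not depend on $t$. Assumption \ref{vmo} is then read with $B_r(x_0)$, $x_0\in\cD$, and $r^d$ in place of $Q_r(z_0)$ and $r^{d+2}$.

\begin{theorem}\label{mainell}
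Let $p>d$, let $\cD$ be a bounded $C^{1,1}$ domain, and let $\bar G\in L_p(\cD)$. There is $\theta=\theta(d,p,\delta)\in(0,1]$ such that, under Assumption \ref{vmo}, for each $g\in W^2_p(\cD)$ the problem $H[u]=0$ in $\cD$, $u=g$ on $\partial\cD$, has exactly one solution $u\in W^2_p(\cD)$. It satisfies
\[
\|u\|_{W^2_p(\cD)}\le N\|\bar G\|_{L_p(\cD)}+N\|g\|_{W^2_p(\cD)}+N_0,
\]
with $N,N_0$ as in Theorem \ref{main} and $T$ omitted.
\end{theorem}

These are Theorems 1.1 and 1.2 of Dong, Krylov, and Li \cite{DKL}. There $H$ is also assumed convex in $A$, and $\theta$ may depend on $\partial\cD$. That the convexity of $H$ is superfluous was conjectured in \cite{DKL}. Krylov obtained solvability without it, for wider classes of operators, in \cite{Kr13} (elliptic equations) and \cite{Kr17} (parabolic equations, with $p>d+2$ when $H$ depends on $Du$); see also \cite{Kr18}. The contribution of this note is the proof.

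The $W^2_p$ theory of fully nonlinear equations began with Caffarelli's interior estimates \cite{Caf89,CC95}. They were carried to parabolic equations in \cite{Wa92,CKS00} and to the boundary in \cite{Wi09}. VMO coefficients were first treated by Krylov \cite{Kr10}. His method, which is also that of \cite{DKL,Kr13,Kr17,DK19}, compares $u$ with a classical solution $v$ of a frozen equation. The Evans--Krylov theorem controls the oscillation of $D^2v$, and Lin's $W^2_\varepsilon$ estimate \cite{Lin86} controls $D^2(u-v)$. A Fefferman--Stein theorem for small exponents then gives the $L_p$ bound. Existence is a separate matter. It is derived from the classical solvability of smooth convex equations in \cite{DKL}, and from a theory of cut-off equations in \cite{Kr13,Kr17}.

Three observations make all of this unnecessary.

First, for a convex operator, weak convergence of approximate solutions implies strong convergence of their Hessians. The proof is an integration by parts (Lemma \ref{strong}), and it takes the place of Lin's estimate.

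Second, the comparison function $v$ can be obtained as a weak limit, so that no auxiliary nonlinear problem has to be solved. Only a bound for $D^2v$ is needed, and since $D^2v$ is already integrable to a high power, the maximum principle supplies it (Lemma \ref{c11}).

Third, the a priori estimate implies existence by the method of continuity. Although the operators are not differentiable, a small increment of the operator can be replaced by a monotone expression in second differences. This is a compact perturbation, to which Schauder's theorem applies (Section \ref{secproof}).

\begin{remark}
Several devices are borrowed. The level-set argument in Theorem \ref{half} is that of \cite{Caf89,CP98}. Lemma \ref{locmax} is Trudinger's local maximum principle \cite{Tr80}. Its use for second differences follows \cite[Ch.~6]{CC95}, and barriers for tangential derivatives are classical. Without its nonlocal term, Lemma \ref{limit} is a known result on passing to the limit \cite[\S3.5]{Kr87}. Deriving strong convergence from weakly continuous quadratic expressions is an idea of compensated compactness; see \v Sver\'ak \cite{Sv93} for a closely related use. Monotone approximations of nonconvex operators appear in \cite{KT92,CS10}. The localization, and the use of a barrier to remove $T$ from the constant, follow \cite{DKL}. All these steps are proved below. Since we argue by compactness, we get no explicit value of $\theta$.
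\end{remark}

Section \ref{seclin} deals with linear equations, Section \ref{secconst} with nonlinear equations with constant coefficients, and Section \ref{sechalf} with VMO coefficients in a half space. Theorems \ref{main} and \ref{mainell} are proved in Sections \ref{secproof} and \ref{secell}.

\section{Linear equations with measurable coefficients}\label{seclin}

Put $n=d+1$ and let $q>n$. We use freely the standard embedding and interpolation inequalities in bounded Lipschitz cylinders. Thus, if $w\in W^{1,2}_q$, then $w$ is continuous up to the boundary, $Dw\in L_{2q}$, and $\|Dw\|_{L_q}\le\varepsilon\|D^2w\|_{L_q}+N_\varepsilon\|w\|_{L_q}$. If $w_k\to0$ weakly in $W^{1,2}_q$, then $w_k\to0$ uniformly and $Dw_k\to0$ in $L_q$.

Let $\cS_\delta$ be the set of matrices in $\cS$ with eigenvalues in $[\delta,\delta^{-1}]$. Let $\bL_K$ be the set of operators
\[
L=\partial_t+a^{ij}D_{ij}+b^iD_i-c
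\]
with measurable coefficients such that $a\in\cS_\delta$, $|b|\le K$, and $0\le c\le K$. In particular, $b=0$ and $c=0$ for $L\in\bL_0$. For an elliptic $E$, the difference $E(A)-E(B)$ lies between the extreme values of $a^{ij}(A-B)_{ij}$ over $a\in\cS_\delta$. Therefore, for any $u,v\in W^{1,2}_q$,
\begin{equation}\label{lin}
\partial_t(u-v)+H[u]-H[v]=L(u-v)\quad\text{with some }L\in\bL_K .
\end{equation}
The same holds for $F$, with $L\in\bL_0$.

We quote two results on differential equations. The first is the parabolic Aleksandrov estimate of Krylov \cite{Kr76} and Tso \cite{Tso85}; see \cite[Theorem 7.1]{Li96}. The set $\Gamma$ below contains the upper contact set used there.

\begin{theorem}\label{abp}
Let $Q=(S,T)\times\Omega$ with $\diam\Omega\le R$. Let $w\in W^{1,2}_n(Q)\cap C(\bar Q)$ and $w\le0$ on $\partial'Q$. Then for $L\in\bL_K$
\[
\sup_Qw\le N(d,\delta,K,R,T-S)\|(Lw)_-\|_{L_n(Q)},
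\]
and for $L\in\bL_0$
\[
\sup_Qw\le N(d,\delta)R^{d/n}\|(Lw)_-\|_{L_n(\Gamma)} .
\]
Here $\Gamma$ is the set of $(t,x)\in Q$ for which some affine function majorizes $w(t,\cdot)$ on $\Omega$ and equals it at $x$.
\end{theorem}

The second is needed only to start the method of continuity; see \cite[Theorem IV.9.1]{LSU} and \cite[Ch.~VII]{Li96}.

\begin{theorem}\label{heat}
For $p$ and $\cD_T$ as in Theorem \ref{main}, the operator $\partial_t+\delta\Delta$ maps $\WO^{1,2}_p(\cD_T)$ onto $L_p(\cD_T)$.
\end{theorem}

\begin{lemma}\label{zero}
Let $p>n$, $w\in\WO^{1,2}_p(\cD_T)$, and $L\in\bL_K$. Then $\|w\|_{L_p(\cD_T)}\le N\|Lw\|_{L_p(\cD_T)}$, where $N=N(d,p,\delta,K,\diam\cD)$.
\end{lemma}

\begin{proof}
Extend $w$ by zero for $t>T$, and assume that $\cD\subset\{0<x^1<R\}$, where $R=\diam\cD$. Put
\[
\beta=(K+1)/\delta,\qquad\nu=e^{-\beta R},\qquad\psi=1+e^{\beta R}-e^{\beta x^1}.
\]
Then $1\le\psi\le1/\nu$ and $L\psi\le-1$ in $\cD$, so $L(e^{\nu t}\psi)\le0$. For $k=0,1,\dots$ let $m_k=\sup_\cD|w(k,\cdot)|/\psi$, and let $f_k$ be the $L_p$ norm of $Lw$ in $(k,k+1)\times\cD$. In this cylinder Theorem \ref{abp} gives
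\[
|w|\le m_{k+1}e^{\nu(t-k-1)}\psi+Nf_k .
\]
In particular, $m_k\le e^{-\nu}m_{k+1}+Nf_k$. As $m_k=0$ for large $k$, it follows that $\sum m_k^p\le N\sum f_k^p$. The displayed inequality now yields the assertion.
\end{proof}

For $s\in[0,1]$ and $\sigma\in\{-\infty\}\cup[0,1)$ define
\[
U_s^\sigma=\{(t,x)\in(0,1+s)\times(-s,1+s)^d:\ x^1>\sigma\}.
\]
Conditions imposed on the face $x^1=\sigma$ are void if $\sigma=-\infty$.

\begin{lemma}\label{locmax}
Let $0\le s<s'\le1$, $L\in\bL_0$, and $w\in W^{1,2}_q(U^\sigma_{s'})$. If $Lw\ge0$, and $w\le0$ for $x^1=\sigma$, then
\[
\sup_{U^\sigma_s}w\le N(d,\delta,s'-s)\|w\|_{L_n(U^\sigma_{s'})}.
\]
\end{lemma}

\begin{proof}
Take a smooth $\zeta$ with values in $[0,1]$ that equals one on $U_s^{-\infty}$ and zero on $\partial'U_{s'}^{-\infty}$. The function $\varphi=\zeta^4w_+^2$ is in $W^{1,2}_n$, vanishes on $\partial'U^\sigma_{s'}$, and satisfies
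\[
L\varphi\ge2\delta\zeta^4|Dw_+|^2-N\zeta^3w_+|Dw_+|-N\zeta^2w_+^2\ge-N\zeta^2w_+^2=-N\varphi^{1/2}w_+ .
\]
By Theorem \ref{abp}, $\sup\varphi\le N(\sup\varphi)^{1/2}\|w\|_{L_n}$.
\end{proof}

For a function $w$ on $Q=(S,T)\times\Omega$ introduce
\[
\Delta_yw(t,x)=\frac{w(t,x+y)+w(t,x-y)-2w(t,x)}{|y|^2},\qquad
M_\eta w=\sup_{|y|=\eta}(\Delta_yw)_+ ,
\]
with the convention that $M_\eta w=0$ if $\dist(x,\partial\Omega)\le\eta$.

\begin{lemma}\label{limit}
Let $w_k$ be bounded in $W^{1,2}_q(Q)$ and tend to zero uniformly. Let $L_k\in\bL_0$, $\Lambda\ge0$, $\eta_k\downarrow0$, and $e_k\to0$ in $L_n(Q)$. If $h\in L_n(Q)$ and
\[
h\le L_kw_k+\Lambda M_{\eta_k}w_k+e_k\quad\text{a.e. for every }k,
\]
then $h\le0$ a.e.
\end{lemma}

\begin{proof}
Otherwise $h(z_0)>0$ at some $z_0=(t_0,x_0)\in Q$ that is a Lebesgue point in the sense that $\|h-h(z_0)\|_{L_n(Q_r(z_0))}=o(r^{(d+2)/n})$. Put $c=h(z_0)/(1+2d/\delta+2\Lambda)$. For small $r$ apply Theorem \ref{abp} in $Q_r(z_0)$ to
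\[
\varphi_k=w_k-\sup|w_k|+c\big(r^2-|x-x_0|^2-(t-t_0)\big).
\]
This function is nonpositive on $\partial'Q_r(z_0)$, and $\varphi_k(z_0)\to cr^2$. At a point of its contact set $\Gamma_k$ with $|x-x_0|<r-\eta_k$ we have $\Delta_y\varphi_k\le0$ for $|y|=\eta_k$. Thus $M_{\eta_k}w_k\le2c$ there, and
\[
L_k\varphi_k\ge L_kw_k-c(1+2d/\delta)\ge h-h(z_0)-e_k .
\]
The rest of $\Gamma_k$ has measure tending to zero. Its contribution to the $L_n$ norm also tends to zero, because $L_k\varphi_k$ is bounded in $L_q$. Letting $k\to\infty$ we get
\[
cr^2\le Nr^{d/n}\|h-h(z_0)\|_{L_n(Q_r(z_0))}=o(r^2),
\]
which is impossible.
\end{proof}

\section{Equations with constant coefficients}\label{secconst}

In this section $\bar F(A)$ satisfies $({\rm H}_1)$, $\sigma$ is $-\infty$ or $0$, and $U_s=U_s^\sigma$.

\begin{lemma}\label{c11}
Let $v\in W^{1,2}_q(U_1)$ vanish for $x^1=\sigma$ and satisfy $\partial_tv+\bar F(D^2v)=0$. Then $|D^2v|\le N(d,\delta,q)\|v\|_{W^{1,2}_q(U_1)}$ a.e. in $U_0$.
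\end{lemma}

\begin{proof}
By homogeneity we may assume that $\|v\|_{W^{1,2}_q(U_1)}=1$. In particular, $|v|\le N$.

\emph{Step 1.} Let $w$ be a forward difference quotient of $v$, with step less than $1/8$, in $t$ or in a direction of the $x'$-space. In $U_{7/8}$ it satisfies $Lw=0$ for some $L\in\bL_0$. Also $\|w\|_{L_n}\le N$, and $w=0$ for $x^1=\sigma$. By Lemma \ref{locmax}, $|w|\le N$ in $U_{3/4}$. In particular, $|\partial_tv|\le N$ there.

\emph{Step 2.} Let $\sigma=0$. We show that for $0<|y|\le1/8$
\begin{equation}\label{face}
|\Delta_yv|\le N_1\quad\text{on }\bar U_{1/4}\cap\{x^1=|y|\}.
\end{equation}
Move the origin to a point of $\bar U_{1/2}\cap\{x^1=0\}$. For $r\in(0,1/4]$ put
\begin{gather*}
\Sigma_r=\{0<t<1/4,\ 0<x^1<r,\ |x'|<1/4\},\\
b_r=t+|x'|^2+d\delta^{-2}x^1(2r-x^1).
\end{gather*}
We have $Lb_r\le0$ for all $L\in\bL_0$, and $b_r\ge1/16$ if $t=1/4$ or $|x'|=1/4$. The maximum principle therefore gives the following comparison. Suppose that $Lw=0$ and $|w|\le N$ in $\Sigma_r$, that $w=0$ for $x^1=0$, and that $|w|\le N(t+|x'|^2+r^2)$ for $x^1=r$. Then $|w|\le Nb_r$ in $\bar\Sigma_r$.

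We use this twice. Take first $r=1/4$ and the quotients $w$ of Step 1. Then $|w(0,x^1,0)|\le Nx^1$. Since the origin was arbitrary,
\[
|D_{x'}v|\le Nx^1\quad\text{in }U_{1/2}\cap\{x^1\le1/4\}.
\]
Next place the origin in $\bar U_{1/4}\cap\{x^1=0\}$, and take $r=2|y|$ and
\[
w=v-x^1v(0,r,0)/r .
\]
Then $Lw=0$ for some $L\in\bL_0$, and $|w|\le N$ in $\Sigma_r$. For $x^1=r$ the bounds on $\partial_tv$ and $D_{x'}v$ give $|w|\le N(t+r|x'|)$. Hence $|w(0,x)|\le Nr^2$ if $0\le x^1\le r$ and $|x'|\le r$. As $\Delta_yv=\Delta_yw$, this proves \eqref{face}.

\emph{Step 3.} Consider both values of $\sigma$, with $N_1=0$ if $\sigma=-\infty$. By convexity, $\tilde v=(v(t,x+y)+v(t,x-y))/2$ satisfies $\partial_t\tilde v+\bar F(D^2\tilde v)\le0$. Therefore
\[
w=2|y|^{-2}(v-\tilde v)-N_1=-\Delta_yv-N_1
\]
satisfies $Lw\ge0$ in $U_{1/4}^{\sigma+|y|}$ for some $L\in\bL_0$. By \eqref{face}, $w\le0$ for $x^1=\sigma+|y|$. Moreover, $\|\Delta_yv\|_{L_n}\le\|D^2v\|_{L_n(U_1)}\le N$. Lemma \ref{locmax} shows that $\Delta_yv\ge-N$ in $U_0^{\sigma+|y|}$. Letting $y\to0$ we find that $D^2v\ge-N_2I$ a.e. in $U_0$. Finally, by ellipticity and Step 1,
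\[
\delta\tr(D^2v+N_2I)\le\bar F(D^2v)-\bar F(-N_2I)=-\partial_tv-\bar F(-N_2I)\le N ,
\]
which bounds the nonnegative matrix $D^2v+N_2I$.
\end{proof}

\begin{lemma}\label{strong}
Suppose that $u_k\to v$ weakly in $W^{1,2}_q(U_1)$ and that $f_k:=\partial_tu_k+\bar F(D^2u_k)\to0$ in $L_n(U_1)$. Then $\partial_tv+\bar F(D^2v)=0$, and $D^2u_k\to D^2v$ in $L_2(U_1)$.
\end{lemma}

\begin{proof}
Put $w_k=u_k-v$. We have $\partial_tv+\bar F(D^2v)=f_k-L_kw_k$ with $L_k\in\bL_0$. The first assertion follows from Lemma \ref{limit}, used with $\Lambda=0$ and both signs.

Let $a(z)\in\cS_\delta$ be the subgradient of $\bar F$ at $D^2v(z)$ of least norm. It is measurable and does not depend on $k$. By convexity,
\[
\ell_k:=\partial_tw_k+a^{ij}D_{ij}w_k\le f_k .
\]
Also $\ell_k\to0$ weakly in $L_q$. Hence $\int|\ell_k|=2\int(\ell_k)_+-\int\ell_k\to0$. Since $q>2$, interpolation gives $\ell_k\to0$ in $L_2$.

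For $\zeta\in C_0^\infty(U_1)$ and smooth $w$, and hence for all $w\in W^{1,2}_q$, integration by parts yields
\begin{align*}
\int\zeta\,\partial_tw\,\Delta w&=\int\big(\tfrac12|Dw|^2\partial_t\zeta-\partial_tw\,D_i\zeta\,D_iw\big),\\
\int\zeta\,(D_{ij}w\,\Delta w-D_{il}w\,D_{jl}w)&=\int D_jw\,(D_l\zeta\,D_{il}w-D_i\zeta\,\Delta w).
\end{align*}
For $w=w_k$ the right-hand sides tend to zero, because $Dw_k\to0$ in $L_2$. The quadratic expressions on the left are bounded in $L_{q/2}$, and $q/2>1$. So they tend to zero weakly in $L_{q/2}$, and we may test them against the bounded functions $1$ and $a^{ij}$. Thus
\[
\delta\int|D^2w_k|^2\le\int a^{ij}D_{il}w_kD_{jl}w_k=\int\ell_k\Delta w_k+o(1)\to0 .\qedhere
\]
\end{proof}

\section{Equations with VMO coefficients in a half space}\label{sechalf}

Fix $p>n$, take $q=(n+p)/2$, and put $\Pi=\{t>0,\ x^1>0\}$. A \emph{dyadic cube} of side $r\in2^{\bZ}$ is a subset of $\Pi$ of the form
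\[
C=z_0+(0,r^2)\times(0,r)^d,\qquad z_0\in r^2\bZ\times r\bZ^d .
\]
Its enlargement is $C^*=\Pi\cap\big(z_0+(0,2r^2)\times(-r,2r)^d\big)$. A shift and a parabolic dilation take $(C,C^*)$ to $(U_0^\sigma,U_1^\sigma)$, where $\sigma=0$ if $C$ touches the plane $x^1=0$ and $\sigma=-\infty$ otherwise. We write $(h)_{C^*}$ for the mean of $h$ over $C^*$.

Let $F$ satisfy $({\rm H}_1)$. Call $C$ \emph{$\varepsilon$-regular} if there is $\bar F(A)$, satisfying $({\rm H}_1)$, such that
\[
\big(|F(A,\cdot)-\bar F(A)|\big)_{C^*}\le\varepsilon\quad\text{whenever }|A|=1 .
\]

\begin{lemma}\label{key}
There is $N_1=N_1(d,p,\delta)$ with the following property. For each $\mu\in(0,1)$ there is $\varepsilon=\varepsilon(d,p,\delta,\mu)\in(0,1)$ such that, if $u\in W^{1,2}_p(\Pi)$ vanishes for $x^1=0$, $\lambda>0$, $C$ is $\varepsilon$-regular, and
\[
(h^q)_{C^*}\le\lambda^q,\quad\text{where}\quad h=|D^2u|+\varepsilon^{-1}|\partial_tu+F[u]|,
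\]
then $|C\cap\{|D^2u|>N_1\lambda\}|\le\mu|C|$.
\end{lemma}

\begin{proof}
By scaling, assume that $\lambda=1$, $C=U_0^\sigma$, and $C^*=U_1^\sigma$. Suppose that no $\varepsilon$ works for some $\mu$. Then there are $u_k,F_k,\bar F_k$, all with the same $\sigma$, for which the hypotheses hold with $\varepsilon=1/k$ and the conclusion fails.

The norms of $D^2u_k$ and $\partial_tu_k$ in $L_q(C^*)$ are at most $N=N(d,p,\delta)$. Subtract from $u_k$ an affine function of $x$, which for $\sigma=0$ is a multiple of $x^1$. By Poincar\'e's inequality we can thereby achieve $\|u_k\|_{W^{1,2}_q(C^*)}\le N$. Along a subsequence, $u_k\to v$ weakly in this space, and $\bar F_k\to\bar F$ uniformly on $\{|A|=1\}$. The limit $\bar F$ satisfies $({\rm H}_1)$, and $v=0$ for $x^1=\sigma$. Put
\[
\omega_k(z)=\sup_{|A|=1}|F_k(A,z)-\bar F(A)| .
\]
The functions under the supremum are uniformly bounded and uniformly Lipschitz in $A$, and for each $A$ they tend to zero in $L_1(C^*)$. Using finite nets on the unit sphere, we see that $\omega_k\to0$ in $L_s(C^*)$ for every $s<\infty$. Since $q>n$, H\"older's inequality gives
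\[
|\partial_tu_k+\bar F(D^2u_k)|\le|\partial_tu_k+F_k[u_k]|+\omega_k|D^2u_k|\to0\quad\text{in }L_n(C^*).
\]
By Lemmas \ref{strong} and \ref{c11}, $D^2u_k\to D^2v$ in measure and $|D^2v|\le N_2(d,p,\delta)$ in $C$. With $N_1=N_2+1$ this is a contradiction.
\end{proof}

\begin{theorem}\label{half}
There are $\mu,\varepsilon\in(0,1)$ and $N$, depending only on $d,p,\delta$, with the following property. Let $R>0$, and let $u\in W^{1,2}_p(\Pi)$ vanish for $x^1=0$ and outside a set of measure at most $\mu R^{d+2}$. Suppose that each dyadic cube of side at most $R$ on which $u\not\equiv0$ is $\varepsilon$-regular. Then
\[
\|D^2u\|_{L_p(\Pi)}\le N\|\partial_tu+F[u]\|_{L_p(\Pi)} .
\]
\end{theorem}

\begin{proof}
We choose $\mu$ below and take $\varepsilon$ and $h$ from Lemma \ref{key}. Define $\bM f(z)=\sup_{C\ni z}(|f|)_{C^*}$. By the Hardy--Littlewood theorem for parabolic cubes, $\bM$ is bounded in $L_{p/q}(\Pi)$.

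For $\lambda>0$ let $E=\{|D^2u|>N_1\lambda\}$, and consider the dyadic cubes with $|E\cap C|>\mu|C|$. Since $|E|\le\mu R^{d+2}$, their sides are less than $R$, so they are $\varepsilon$-regular. The maximal ones are disjoint and cover almost all of $E$. By maximality they satisfy $|E\cap C|\le2^{d+2}\mu|C|$, and by Lemma \ref{key} they lie in $\{\bM(h^q)>\lambda^q\}$. Hence
\[
|\{|D^2u|>N_1\lambda\}|\le2^{d+2}\mu\,|\{\bM(h^q)>\lambda^q\}| .
\]
Multiplying by $p\lambda^{p-1}$ and integrating, we obtain $\|D^2u\|_{L_p}^p\le N_3\mu\|h\|_{L_p}^p$, where $N_3=N_3(d,p,\delta)$. If $N_3\mu\le2^{-p}$, then
\[
2\|D^2u\|_{L_p}\le\|D^2u\|_{L_p}+\varepsilon^{-1}\|\partial_tu+F[u]\|_{L_p}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

Write $X=\WO^{1,2}_p(\cD_T)$, and let $\|\cdot\|$ be the $L_p$ norm. Take $\mu,\varepsilon$ from Theorem \ref{half} and set
\[
\theta=\varepsilon(4\sqrt d)^{-d-2},\qquad R=R_0/(4\sqrt d).
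\]
Since $\cD$ is of class $C^{1,1}$, there are $\rho_0,K_0$ such that each $x_0\in\partial\cD$ is the origin of orthonormal coordinates in which
\[
\cD\cap B_{\rho_0}=\{x^1>\psi(x')\}\cap B_{\rho_0}.
\]
Here $\psi(0)=0$, $D\psi(0)=0$, and $|D\psi|\le1$, $|D^2\psi|\le K_0$ on $\bR^{d-1}$. Dependence on the $C^{1,1}$ norm of $\partial\cD$ means dependence on $\rho_0$ and $K_0$. Our hypotheses are invariant under such changes of coordinates.

\begin{lemma}\label{apriori}
With $N$ and $N_0$ as in Theorem \ref{main}, every $u\in X$ satisfies
\[
\|u\|_X\le N\|\partial_tu+H[u]\|+N\|\bar G\|+N_0 .
\]
\end{lemma}

\begin{proof}
Extend $u$ by zero for $t>T$. Suppose first that $u$ is supported in $I\times B_\rho(x_0)$, where $x_0\in\partial\cD$, $I$ is an interval of length $\rho^2$, $\rho<\rho_0$, and $|B_1|\rho^{d+2}\le\mu R^{d+2}$. In the above coordinates put
\[
\Phi(t,y)=(t,y^1+\psi(y'),y'),\qquad\tilde u=u\circ\Phi,\qquad\tilde F(A,z)=F(A,\Phi(z)),
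\]
and extend $\tilde u$ by zero to $\Pi$. The map $\Phi$ preserves measure and has Lipschitz constant at most $2$ in $y$. If $\tilde u\not\equiv0$ on a dyadic cube $C$ of side $r\le R$, then $\Phi(C^*)\subset Q_{4\sqrt d\,r}(z_0)$ for some $z_0\in\bR\times\cD$. By Assumption \ref{vmo}, $C$ is $\varepsilon$-regular for $\tilde F$. Thus Theorem \ref{half} applies to $\tilde u$. Since $|D\psi|\le K_0\rho$ on the support of $\tilde u$,
\[
|D^2\tilde u-(D^2u)\circ\Phi|\le N(d)K_0\,(\rho|D^2u|+|Du|)\circ\Phi .
\]
We now fix $\rho$ so small that the terms containing $\rho|D^2u|$ can be absorbed, and get
\begin{equation}\label{local}
\|D^2u\|\le N\|\partial_tu+F[u]\|+N\|Du\| .
\end{equation}
The same holds if $B_\rho(x_0)$ is replaced by a ball of radius at most $\rho$ contained in $\cD$. In that case we take for $\Phi$ a shift in $x$.

For general $u$, take a smooth partition of unity $\{\zeta_j\}$ on $\bR\times\bar\cD$, with $\zeta_j\ge0$ and supports of these two kinds. It can be chosen with overlap and derivatives up to the second order bounded by $N$. By homogeneity and Lipschitz continuity of $F$,
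\[
|\partial_t(\zeta_ju)+F[\zeta_ju]|\le\zeta_j|\partial_tu+F[u]|+N(|Du|+|u|)I_{\zeta_j\ne0}
\]
almost everywhere, where $I_{\zeta_j\ne0}$ stands for the indicator of the support of $\zeta_j$. Apply \eqref{local} to $\zeta_ju$ and sum the $p$th powers. Using interpolation and the inequality $|\partial_tu|\le|\partial_tu+F[u]|+N|D^2u|$, we find
\[
\|u\|_X\le N_1\|\partial_tu+F[u]\|+N\|u\| .
\]
Choose $s$ with $N_1\chi(s)\le1/2$. By $({\rm H}_2)$,
\[
|H[u]-F[u]|\le\chi(s)|D^2u|+s\chi(0)+K(|Du|+|u|)+\bar G .
\]
After one more interpolation this gives
\[
\|u\|_X\le N\big(\|\partial_tu+H[u]\|+\|\bar G\|+\|u\|+s\chi(0)|\cD_T|^{1/p}\big).
\]
Finally, $|H[0]|\le\bar G$. So \eqref{lin} with $v=0$ and Lemma \ref{zero} yield $\|u\|\le N\|\partial_tu+H[u]\|+N\|\bar G\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Replace $u$ by $u-g$ and $H$ by
\[
H(A+D^2g,\xi+Dg,s+g,z)+\partial_tg ,
\]
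keeping $F$. As $H$ is Lipschitz in $(A,\xi,s)$, the hypotheses persist in $\cD_T$, with $\bar G$ increased by $N(|\partial_tg|+|D^2g|+|Dg|+|g|)$. So we may assume that $g=0$. Then \eqref{est} follows from Lemma \ref{apriori}, and uniqueness from \eqref{lin} and Lemma \ref{zero}. It remains to prove existence.

For $\tau\in[0,1]$ put
\[
P_\tau[u]=\partial_tu+\delta\Delta u+\tau J[u],\qquad J(A,\xi,s,z)=H(A,\xi,s,z)-\delta\tr A .
\]
The pair $(1-\tau)\delta\tr A+\tau F$, $\tau G$ satisfies all our hypotheses with the same constants. Hence Lemma \ref{apriori} gives
\begin{equation}\label{unif}
\|u\|_X\le N_1\|P_\tau[u]\|+N_2,\qquad u\in X,\ \tau\in[0,1].
\end{equation}
Also, by \eqref{lin} and Theorem \ref{abp},
\begin{equation}\label{inv}
\sup|u-v|\le N_T\|P_\tau[u]-P_\tau[v]\|,\qquad u,v\in X .
\end{equation}
By Theorem \ref{heat}, $P_0$ maps $X$ onto $L_p(\cD_T)$. We shall find $\kappa_0>0$, independent of $\tau$, such that if $P_\tau$ is onto, then so is $P_{\tau+\kappa}$ for $0<\kappa\le\min(\kappa_0,1-\tau)$. After finitely many steps $P_1$ is onto, which is what we need.

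\emph{Step 1. A monotone approximation of $J$.} Put $\Lambda=d/\delta$. By $({\rm H}_3)$, $J$ is nondecreasing in $A$, and it increases by at most $\Lambda m$ when $mI$, $m\ge0$, is added to $A$. Let $w\in X$ and $\eta>0$. If $\dist(x,\partial\cD)\le\eta$, put $J_\eta[w](z)=0$. Otherwise call $A\in\cS$ \emph{admissible} for $w$ at $z$ if
\[
\eta^{-2}A_{ij}y^iy^j\ge\Delta_yw(z)\quad\text{for all }|y|=\eta ,
\]
and define
\[
J_\eta[w](z)=\inf\{J(A,Dw(z),w(z),z):\ A\text{ is admissible}\}.
\]
The infimum is finite. It is measurable in $z$, since it may be taken over rational $A$. If $A$ is admissible for $\tilde w$, then $A+M_\eta(w-\tilde w)I$ is admissible for $w$. Therefore
\begin{equation}\label{mono}
J_\eta[w]-J_\eta[\tilde w]\le\Lambda M_\eta(w-\tilde w)+K(|Dw-D\tilde w|+|w-\tilde w|).
\end{equation}
Next, for $\dist(x,\partial\cD)>\eta$ let
\[
m(z)=\sup_{|y|=\eta}|\Delta_yw(z)-\eta^{-2}y^iy^jD_{ij}w(z)| .
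\]
The matrix $D^2w+mI$ is admissible, and every admissible matrix is at least $D^2w-mI$. So $|J_\eta[w]-J[w]|\le\Lambda m$. Apply the Sobolev--Poincar\'e inequality in $B_\eta$ to the function $y\mapsto w(t,x+y)-\frac12y^iy^jD_{ij}w(t,x)$. Since $p>d/2$, it gives
\[
m^p(t,x)\le N\eta^{-d}\int_{B_\eta}|D^2w(t,x+y)-D^2w(t,x)|^p\,dy .
\]
Integrating, and using the continuity of translations in $L_p$, we conclude that for each $w\in X$
\begin{equation}\label{cons}
\|J_\eta[w]\|\le N_3\|w\|_X+\|\bar G\|,\qquad\lim_{\eta\downarrow0}\|J_\eta[w]-J[w]\|=0,
\end{equation}
where $N_3$ does not depend on $\eta$. Set $\kappa_0=1/(2N_1N_3)$.

\emph{Step 2. A fixed point.} Suppose that $P_\tau$ is onto, and let $f\in L_p(\cD_T)$. By \eqref{inv} we can define a map of $X$ into itself by
\[
\Psi(w)=P_\tau^{-1}(f-\kappa J_\eta[w]).
\]
By \eqref{unif} and \eqref{cons}, $\|\Psi(w)\|_X\le\frac12\|w\|_X+N_4$, with $N_4$ independent of $\eta$. Thus $\Psi$ preserves $\cK=\{w\in X:\|w\|_X\le2N_4\}$, which is a compact convex subset of $C(\bar\cD_T)$. In $\cK$, uniform convergence implies convergence of the gradients in $L_p$. So \eqref{mono} and \eqref{inv} show that $\Psi$ is continuous on $\cK$ in the uniform norm. Take $\eta=\eta_k\downarrow0$. Schauder's fixed point theorem gives $u_k\in\cK$ with
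\[
P_\tau[u_k]+\kappa J_{\eta_k}[u_k]=f .
\]

\emph{Step 3. The limit.} Along a subsequence, $u_k\to u$ weakly in $X$. Put $w_k=u_k-u$ and $h=f-P_{\tau+\kappa}[u]$. Then
\[
h=\big(P_\tau[u_k]-P_\tau[u]\big)+\kappa\big(J_{\eta_k}[u_k]-J_{\eta_k}[u]\big)+\kappa\big(J_{\eta_k}[u]-J[u]\big).
\]
Use \eqref{lin}, \eqref{mono}, and \eqref{cons} for the three terms, respectively. Since $w_k$ and $Dw_k$ tend to zero in $L_p$, we obtain for either sign
\[
\pm h\le L_k(\pm w_k)+\Lambda M_{\eta_k}(\pm w_k)+e_k,
\]
where $L_k\in\bL_0$ and $e_k\to0$ in $L_p$. By Lemma \ref{limit}, $h=0$. Thus $P_{\tau+\kappa}$ is onto.
\end{proof}

\section{Proof of Theorem \ref{mainell}}\label{secell}

Repeat Sections \ref{seclin}--\ref{secproof} with the variable $t$ and all terms containing $t$ or $\partial_t$ deleted. Take $n=d$, replace $d+2$ by $d$, and let $\partial'$ be the ordinary boundary. Only four points need comment.

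Theorem \ref{abp}, including its contact set form, is now Aleksandrov's estimate \cite[\S9.1]{GT}. Theorem \ref{heat} becomes the solvability of the Dirichlet problem for Poisson's equation in $W^2_p(\cD)$ \cite[Theorem 9.15]{GT}. Lemma \ref{zero} is an immediate consequence of Aleksandrov's estimate. Finally, Lemma \ref{strong} requires $q>2$, which holds if $d\ge2$. If $d=1$, that lemma is not needed, because Theorem \ref{half} follows from the pointwise inequality $\delta|D^2u|\le|F[u]|$. \qed

\end{document}
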